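\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\covol}{covol}
\newenvironment{stat}[1]{\par\vskip0.3cm{\bf #1}\itshape}{\par\vskip0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf On lattices with a prescribed order of approximation}

\vskip1cm
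\begin{small}
{\bf Abstract}: Let $d\ge3$ and let $k$ be the largest proper divisor of $d$. For every non-increasing positive function $w(X)=O((\log X)^{-(d-k-1)})$ we construct a lattice in $\R^d$ on which $\liminf |x_1\cdots x_d|/w(|\x|)=1$. If $O$ is replaced by $o$, the error term can be made to decrease as fast as we please. Moshchevitin's theorem covers the powers $(\log X)^{-\eta}$ with $\eta>d$ and has a constant relative error. We also show that, under the conjecture of Cassels and Swinnerton-Dyer, some restriction on the decay of $w$ is necessary.

\vskip0.2cm
{\bf Keywords}: lattices, products of linear forms, exact order of approximation, spectral gap

\vskip0.2cm
{\bf MSC}: 11H46, 11J13, 37A17
\end{small}

\section{Exact order of a lattice}

For a point $\x=(x_1,\dots,x_d)^\top\in\R^d$ put
$$
|\x|=\max_i|x_i|,\qquad \Pi(\x)=|x_1\cdots x_d|^{1/d},\qquad N(\x)=\Pi^d(\x).
$$
The Diophantine exponent $\omega(\Lambda)$ of a full rank lattice $\Lambda\subset\R^d$ is the supremum of those $\gamma$ for which $\Pi(\x)\le|\x|^{-\gamma}$ has infinitely many solutions in $\Lambda$. Throughout the paper $d\ge3$. German \cite{G1} showed that every number not less than $3-d/(d-1)^2$ is the exponent of some lattice. Moshchevitin \cite{M} proved that all values in $[0,+\infty]$ occur, and German \cite{G2} then obtained the same for the weak uniform exponent. Moshchevitin's result is a consequence of the following statement.

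\begin{stat}{Theorem A {\rm (Theorem 2 from \cite{M}).}}
Let $w(X)$ decrease to zero, and suppose that
$$
\lim_{\delta\to0}\,\sup_{X\ge1}\frac{w(X)}{w((1+\delta)X)}=1,\qquad \sum_{\nu\ge1}\nu^{d-1}w(2^\nu)<\infty .
$$
Then for each $\varepsilon>0$ some lattice has infinitely many points with $N(\x)\le(1+\varepsilon)w(|\x|)$ and only finitely many with $N(\x)\le(1-\varepsilon)w(|\x|)$.
\end{stat}

Let us say that $\Lambda$ has {\it exact order} $w$ if
$$
\liminf_{\x\in\Lambda,\ |\x|\to\infty}\ \frac{N(\x)}{w(|\x|)}=1 .
$$
Denote by $k$ the largest divisor of $d$ which is smaller than $d$, and put
$$
\varkappa=d-k-1 .
$$
Our main result is as follows.

\begin{stat}{Theorem 1.}
Let $w:(0,\infty)\to(0,\infty)$ be any non-increasing function with
$$
w(X)=O\big((\log X)^{-\varkappa}\big),\qquad X\to\infty .
$$
Then there is a lattice in $\R^d$ of exact order $w$.
\end{stat}

For $w(X)=(\log(1+X))^{-\eta}$, Theorem A requires $\eta>d$. Theorem 1 requires $\eta\ge d-2$ when $d$ is prime, and only $\eta\ge d/2-1$ when $d$ is even. In particular, $1/\log(1+X)$ is an exact order both in $\R^3$ and in $\R^4$.

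Section 2 contains two complements to Theorem 1 and a discussion. The remaining sections are devoted to the proofs.

\section{A sharper proposition and some remarks}

Three improvements of Theorem A are suggested in \cite[Section 2]{M}: to relax the convergence condition, to relax the regularity condition, and to replace the constant $\varepsilon$ by a rapidly decreasing function. Theorem 1 deals with the first two. As for the third, it turns out that every rate of decrease is possible.

\begin{stat}{Theorem 2.}
Let $w:(0,\infty)\to(0,\infty)$ be non-increasing and $w(X)=o\big((\log X)^{-\varkappa}\big)$.

{\rm({\bf i})} There are lattices of exact order $w$ with any given covolume.

{\rm({\bf ii})} For every non-increasing function $\varepsilon(X)>0$ there is a lattice $\Lambda$ such that
$$
N(\x)>w(|\x|)\quad\text{for all but finitely many }\ \x\in\Lambda,
$$
$$
N(\x)<\big(1+\varepsilon(|\x|)\big)\,w(|\x|)\quad\text{for infinitely many }\ \x\in\Lambda .
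$$
\end{stat}

It is natural to ask whether every function decreasing to zero is an exact order. This would contradict a classical conjecture. Consider the action of the positive diagonal matrices of determinant $1$ on the space of unimodular lattices in $\R^d$. The conjecture of Cassels and Swinnerton-Dyer \cite{CSD}, as reformulated by Margulis, says that bounded orbits are compact. Margulis observed that, by the isolation theorem, a compact set would then contain only finitely many compact orbits (see \cite[Conjectures 1.1 and 1.3]{ELMV}). We use the combined form:
\begin{equation}\label{conj}
\text{\it every compact invariant set is a finite union of compact orbits.}
\end{equation}

\begin{stat}{Theorem 3.}
Assume (\ref{conj}) in dimension $d$. Then there is a positive non-increasing function $w_0(X)\to0$ such that no function $w\ge w_0$ tending to zero is the exact order of a lattice in $\R^d$.
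\end{stat}

Theorems 1 and 2 are unconditional. We do not prove that the exponent $\varkappa$ in them is optimal, and the function $w_0$ in Theorem 3 is not explicit.

\vskip0.3cm
Let us compare Theorem 1 with metric results. By theorems of Skriganov \cite{S} and of Kleinbock and Margulis \cite{KM2}, for almost every lattice $\liminf(\log|\x|)^{\eta}N(\x)$ is infinite if $\eta>d-1$ and zero if $\eta\le d-1$. So our range goes beyond the metric threshold by a factor $(\log X)^k$. For the related Littlewood problem with $d-1$ numbers, Badziahin \cite{B} ($d=3$) and Fregoli and Kleinbock \cite{FK} passed the metric threshold and obtained lower bounds of the order $(\log X)^{-(d-2)}(\log\log X)^{-1}$. Those papers do not deal with exact order.

\vskip0.3cm
For rapidly decreasing $w$ we follow the scheme of \cite{M}, that is, we complete a suitable two-dimensional lattice at random (Section \ref{fast}). For the other functions we work with modules over a totally real field of degree $k$. These families of lattices are familiar from the work of Lindenstrauss and Weiss \cite{LW}. The units of the field reduce the number of conditions arising at the scale $e^{-m}$ from about $m^{d-2}$ to about $m^{\varkappa}$. The First Main Lemma allows us to satisfy all these conditions by a backward induction. The use of mixing for constructing orbits which avoid a small set goes back to Kleinbock and Margulis \cite{KM1}, who treated one-parameter flows. Here we sort the conditions according to roots and apply the spectral gap of the corresponding subgroup $\SL_2(\R)$ to a whole group of conditions at once, so that their number does not enter the error term. The Second Main Lemma inserts a point with a prescribed value of $N(\x)$.

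\section{Rapidly decreasing functions}\label{fast}

In this section we prove Theorems 1 and 2 in the case
\begin{equation}\label{caseI}
w(X)=O\big((\log X)^{-d-2}\big).
\end{equation}

\begin{stat}{Lemma 1.}
For any positive non-increasing functions $w$ and $\varepsilon$ there is a lattice $\Gamma\subset\R^d$ of rank two which satisfies the conclusion of Theorem 2 {\rm({\bf ii})}.
\end{stat}

Proof. Given an irrational $\theta=[0;a_1,a_2,\dots]$ and $\lambda\in(1,2)$, let $\Gamma$ consist of the points
$$
\x(q,p)=\big(\lambda(q\theta-p),\ 2\sqrt2\,q-p,\ 3\sqrt2\,q-p,\ \dots,\ d\sqrt2\,q-p\big)^\top,\qquad q,p\in\Z .
$$
Let $p_\nu/q_\nu$, $\nu\ge1$, be the convergents to $\theta$, and $\x_\nu=\x(q_\nu,p_\nu)$. The first coordinate of $\x_\nu$ is the smallest in absolute value, so $|\x_\nu|$ depends only on $a_1,\dots,a_\nu$. We have
$$
\rho_\nu:=\frac{N(\x_\nu)}{w(|\x_\nu|)}=\frac{\lambda R_\nu}{[a_{\nu+1};a_{\nu+2},\dots]+q_{\nu-1}/q_\nu},
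$$
where $R_\nu\asymp q_\nu^{d-2}/w(|\x_\nu|)$ depends only on $a_1,\dots,a_\nu$ and tends to infinity.

Start with $\lambda=3/2$ and all partial quotients equal to $1$. Suppose that
\begin{equation}\label{rho}
1<\rho_\nu<1+\varepsilon(|\x_\nu|)
\end{equation}
is already achieved for $\nu=\nu_1,\dots,\nu_{j-1}$. These inequalities persist when $\lambda$ varies in a small closed interval $I_{j}$ around its current value and partial quotients with large indices are changed arbitrarily. We take the intervals $I_j\subset(1,2)$ nested. Choose $\nu_j$ large and put $a_{\nu_j+1}=\lfloor\lambda R_{\nu_j}\rfloor$. Then $\rho_{\nu_j}$ is as close to $1$ as we wish, and a shift of $\lambda$ within the interior of $I_j$ gives (\ref{rho}) for $\nu=\nu_j$. In the limit we obtain $\theta$ and $\lambda$ for which (\ref{rho}) holds for all $\nu_j$, while $a_{\nu+1}=1$ for all other $\nu$.

As $w$ is monotone, all nonzero multiples of $\x_{\nu_j}$ satisfy $N(\x)>w(|\x|)$. Take any other nonzero point and put $Q=\max(|q|,|p|)$. By Legendre's theorem and the bound $|q_\nu\theta-p_\nu|>((a_{\nu+1}+2)q_\nu)^{-1}$ we have $|q\theta-p|\ge1/(3Q)$. The other coordinates are also $\gg1/Q$, since $\sqrt2$ is a quadratic irrationality. No two of our $d$ linear forms are proportional, so all coordinates except at most one are $\gg Q$. Hence $N(\x)\gg Q^{d-2}$, which exceeds $w(|\x|)$ for large $Q$. $\Box$

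\begin{stat}{Lemma 2.}
Let $\Gamma\subset\R^d$ be a lattice of rank two and $\Delta>0$. There is a full rank lattice $\Lambda\supset\Gamma$ of covolume $\Delta$ such that $N(\x)\gg(\log|\x|)^{-d-1}$ for all but finitely many $\x\in\Lambda\setminus\Gamma$.
\end{stat}

Proof. Let $\mathfrak L$ be the plane of $\Gamma$. Take a Haar-random lattice $\Lambda'\subset\mathfrak L^\perp$ of covolume $\Delta/\covol\Gamma$ (for $d=3$ there is only one) and a uniformly distributed homomorphism $\phi:\Lambda'\to\mathfrak L/\Gamma$. Put $\Lambda=\{\y+\z:\ \y\in\Lambda',\ \z\in\phi(\y)\}$. For $\y\ne\mathbf0$ the coset $\phi(\y)$ is uniformly distributed. So the expected number of points of $\Lambda\setminus\Gamma$ in a box $Q$ centred at the origin is
$$
\frac1{\covol\Gamma}\ \mathbb E\sum_{\y\in\Lambda'\setminus\{\mathbf0\}}{\rm area}\,\big(Q\cap(\y+\mathfrak L)\big)\le\frac{\vol Q}{\Delta}.
$$
For $d\ge4$ this is Siegel's mean value formula. For $d=3$ the area is a non-increasing function of $|\y|$ by Brunn's theorem, and we compare the sum with the integral.

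The set $\{|\x|\le2^\nu,\ N(\x)\le\nu^{-d-1}\}$ is covered by $O(\nu^{d-1})$ centred boxes of volume $O(\nu^{-d-1})$. To see this, increase the numbers $|x_i|$, keeping them at most $2^\nu$, until their product is $\nu^{-d-1}$, and round them up to powers of $2$. The exponents are $O(\nu)$, and their sum is determined up to $O(1)$. As $\sum\nu^{-2}$ converges, the Borel--Cantelli lemma completes the proof. $\Box$

\vskip0.3cm
We may assume that $\varepsilon(X)\to0$. Then under (\ref{caseI}) Lemmas 1 and 2 give a lattice which satisfies all the assertions of Theorems 1 and 2. In Sections \ref{field}--\ref{end} we suppose that $w$ satisfies the hypothesis of Theorem 1 but not (\ref{caseI}). By monotonicity this means that
\begin{equation}\label{caseII}
\text{the sequence }\ M^{d+2}w(e^M),\ M\in\N,\ \text{ is unbounded.}
\end{equation}

\section{Lattices over a totally real field}\label{field}

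Fix a totally real field $K$ of degree $k$ with ring of integers $\cO$, and put $n=d/k\ge2$. From now on the constants in $\ll,\gg,\asymp,O(\cdot)$ depend only on $d$ and $K$, unless a subscript indicates otherwise. In particular they do not depend on $w$.

We divide the coordinates of $\R^d$ into $k$ blocks of length $n$. A number $\gamma\in K$ acts on the $i$-th block as multiplication by its conjugate $\gamma^{(i)}$, so that $N(\gamma\x)=|{\rm Nm}\,\gamma|^nN(\x)$. By Dirichlet's unit theorem, for any positive $b_1,\dots,b_k$ there is a unit $\gamma$ with
\begin{equation}\label{unit}
|\gamma^{(i)}|\,b_i\asymp(b_1\cdots b_k)^{1/k},\qquad i=1,\dots,k .
\end{equation}
The $k$ embeddings of $K$ turn $\cO^n$ into a lattice $\Lambda_0\subset\R^d$. Let $G=\SL_n(\R)^k$ be the group of block diagonal matrices with blocks of determinant $1$. It commutes with $K$. The space
$$
\fX=\{g\Lambda_0:\ g\in G\}=G/\SL_n(\cO)
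$$
carries an invariant probability measure $\mu$. We call $\x\in\Lambda$ {\it primitive} if it belongs to an $\cO$-basis of $\Lambda\in\fX$. In this case $\Lambda\cap K\x=\cO\x$.

A {\it root} is a pair $\alpha=(i,j)$ of distinct indices from the same block. By $G_\alpha\subset G$ we denote the copy of $\SL_2(\R)$ acting on the coordinates $x_i,x_j$, and by $\|\cdot\|$ the matrix norm induced by the sup-norm. We need two known results, valid for all $n\ge2$.

\begin{stat}{Theorem B {\rm (Siegel's formula, see Weil \cite{W}).}}
There are positive constants $c,c'$ such that for all Borel functions $f\ge0$ on $\R^{kn}$
$$
\int_\fX\sum_{\x\in\Lambda\setminus\{\mathbf0\}}f(\x)\,d\mu=c\int f(\x)\,d\x,\qquad
\int_\fX\sum_{\x\in\Lambda\ {\rm primitive}}f(\x)\,d\mu=c'\int f(\x)\,d\x .
$$
\end{stat}

\begin{stat}{Theorem C {\rm (spectral gap).}}
Let $\pi$ be the representation of $G$ in the space $L^2_0(\fX)$ of functions with mean zero. There is $\zeta\in(0,1/4)$ such that for every root $\alpha$, every $g\in G_\alpha$ and any two eigenvectors $f_1,f_2$ of the subgroup ${\rm SO}(2)\subset G_\alpha$
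$$
|\langle\pi(g)f_1,f_2\rangle|\ll\|g\|^{-2\zeta}\,\|f_1\|_2\|f_2\|_2 .
$$
\end{stat}

For $n\ge3$ this follows from \cite[Chapter V, Theorem 3.3.1]{HT} applied to $G_\alpha\ltimes\R^2\subset G$, because $\R^2$ has no invariant vectors by Moore's ergodicity theorem. For $n=2$ it is the strong spectral gap for the Hilbert modular group (\cite{GJ}, see also the introduction to \cite{KS}) combined with the pointwise bound of \cite{CHH}.

The next lemma is proved in Section \ref{last}.

\begin{stat}{Lemma 3.}
Let $Q\subset\R^d$ be a box centred at the origin with edges parallel to the axes. Then for Borel $f\ge0$
$$
\int_\fX\sum_{\x\in\Lambda\ {\rm primitive}}f(\x)\cdot\#\big(Q\cap\Lambda\setminus K\x\big)\,d\mu\ll\vol Q\int f(\x)\,d\x .
$$
\end{stat}

For $\bt\in\R^d$ and $\alpha=(i,j)$ put $a_\bt={\rm diag}(e^{t_1},\dots,e^{t_d})$ and $\alpha(\bt)=t_i-t_j$. Let $\cT$ be the set of all $\bt$ with zero sum in each block and with $\alpha(\bt)\in\Z$ for all roots. It is a lattice of rank $d-k=\varkappa+1$. Put
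$$
\|\bt\|=\max_\alpha\alpha(\bt),\qquad \cT_m^\alpha=\{\bt\in\cT:\ \alpha(\bt)=\|\bt\|=m\},\quad m\in\N .
$$
Thus the sets $\cT_m^\alpha$ lie on the faces of a polytope, and $\#\cT^\alpha_m\ll m^\varkappa$. With a constant $C_1\ge2$ to be chosen in Lemma 4, define
$$
V(m)=C_1\big(w(e^{m/(2d)})+m^{-d-2}\big),\qquad p(m)=m^\varkappa V(m).
$$
We say that a nonzero point $\y$ is {\it $c$-short at} $\bt\in\cT\setminus\{\mathbf0\}$ if $|a_\bt\y|\le c\,V(\|\bt\|)^{1/d}$. The following statement is a version of Dani's correspondence (compare \cite[Section 9]{KM2}).

\begin{stat}{Lemma 4.}
Let $\Lambda\in\fX$ and $l\in\N$. If $\x\in\Lambda$ is large enough and $N(\x)\le4^dw(|\x|/2)$, then for some unit $\gamma$ the point $\gamma\x$ is $1$-short at some $\bt$ with $\|\bt\|>l$.
\end{stat}

Proof. Put $X=|\x|$ and $v=4^dw(X/2)+1/X$. Choose $y_i\in[|x_i|,X]$ with $y_1\cdots y_d=v$. Then $y_i\ge X^{-d}$. There is $\bt\in\cT$ such that each $e^{t_i}y_i$ is comparable to the geometric mean of the numbers $y_j$ in its block, and $\|\bt\|\le(d+1)\log X+O(1)$. By (\ref{unit}), $|a_\bt\gamma\x|^d\le Cv$ for some unit $\gamma$ and a constant $C\ge1$. As $\Lambda$ is discrete and $v\to0$, for large $X$ we have $\|\bt\|>l$. For large $X$ we also have $e^{\|\bt\|/(2d)}\le X/2$ and $\|\bt\|^{-d-2}\ge1/X$. So it suffices to take $C_1=4^dC$. $\Box$

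\section{Small sets of lattices}

On block diagonal matrices we consider the submultiplicative norms
$$
\|Y\|_m=e^m\|Y\|,\qquad \|Y\|_{m,\alpha}=\max_{\bt\in\cT_m^\alpha}\|a_\bt Ya_{-\bt}\|\le\|Y\|_m .
$$
Let $\alpha=(i_0,j_0)$. For $i,j$ in the same block the maximum of $t_i-t_j$ over $\cT_m^\alpha$ equals $m\chi_{ij}$, where
$$
\chi_{ij}=\begin{cases}-1&\text{if }(i,j)=(j_0,i_0),\\ \ \ 0&\text{if }i=j,\text{ or if exactly one of }i=j_0,\ j=i_0\text{ holds},\\ \ \ 1&\text{otherwise.}\end{cases}
$$
Therefore
\begin{equation}\label{weights}
\|Y\|_{m,\alpha}\asymp\max_{i,j}e^{m\chi_{ij}}|Y_{ij}| .
\end{equation}

To a submultiplicative norm $\|\cdot\|_*$ we attach the open symmetric sets
$$
U(\sigma)=\{h\in G:\ \|h-I\|_*<e^\sigma-1,\ \ \|h^{-1}-I\|_*<e^\sigma-1\}.
$$
They satisfy $U(\sigma)U(\sigma')\subset U(\sigma+\sigma')$. For the norms $\|\cdot\|_m$ and $\|\cdot\|_{m,\alpha}$ we denote them by $B_m(\sigma)$ and $\Omega_m^\alpha(\sigma)$. The radius is omitted when it equals $\sigma_0=1/100$. Note that
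\begin{equation}\label{nest}
B_m(\sigma)\subset\Omega^\alpha_m(\sigma),\qquad B_{m+1}B_{m+1}\subset B_m .
\end{equation}

Let $\vol$ also denote a Haar measure on $G$; it is two-sided invariant. For $\sigma\le1/4$ the set $U(\sigma)$ lies between the exponentials of the $\|\cdot\|_*$-balls of radii $\sigma$ and $2\sigma$ in the Lie algebra. Matrices from these balls have spectral radius less than $1/2$, so the exponential map is injective there and has Jacobian $\asymp1$. Hence $\vol U(\sigma)$ is comparable to $\sigma^{\dim G}$ times the volume of the unit ball in the Lie algebra, uniformly in the norm. This also applies to the maximum of two norms. So for $l\le m$ and $\sigma\le1/4$ formula (\ref{weights}) gives
\begin{equation}\label{ratio}
\frac{\vol\big(B_l(\sigma)\cap\Omega^\alpha_m(\sigma)\big)}{\vol B_l(\sigma)}\asymp e^{-(m-l)\#\{(i,j):\,\chi_{ij}=1\}}\asymp
\frac{\vol\big(\Omega^\alpha_l(\sigma)\cap\Omega^\alpha_m(\sigma)\big)}{\vol\Omega^\alpha_l(\sigma)} .
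\end{equation}
It follows that for $E\subset\fX$, $l\le m$ and $\sigma\le\sigma_0$
\begin{equation}\label{cover}
\mu\big(\Omega_l^\alpha(3\sigma_0)E\big)\ll(e^{m-l}/\sigma)^{d^2}\mu\big(\Omega_m^\alpha(\sigma)E\big).
\end{equation}
Indeed, put $U=\Omega^\alpha_l(\sigma/2)\cap\Omega^\alpha_m(\sigma/2)$. A maximal disjoint family of sets $gU$ with $g\in\Omega^\alpha_l(3\sigma_0)$ has $\ll(e^{m-l}/\sigma)^{d^2}$ members, and the corresponding sets $gUU\subset g\Omega_m^\alpha(\sigma)$ cover $\Omega^\alpha_l(3\sigma_0)$.

\vskip0.3cm
Next we define smoothing operators. Fix $\alpha$ and $\sigma\le\sigma_0$. Let $S$ be the operator of averaging over the rotations $R_\theta\in G_\alpha$ with the triangular probability density on $|\theta|\le\sigma/5$. The Fourier coefficients of this density are non-negative and their sum is $\ll1/\sigma$. Decomposing $L_0^2(\fX)$ into eigenspaces of ${\rm SO}(2)$, we get from Theorem C that
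\begin{equation}\label{gap}
\|S\pi(g)S\|_{L^2_0}\ll\sigma^{-2}\|g\|^{-2\zeta},\qquad g\in G_\alpha .
\end{equation}
Put $b_m={\rm diag}(e^{m/2},e^{-m/2})\in G_\alpha$ and $S_m=\pi(b_m^{-1})S\pi(b_m)$. For {\it every} $\bt\in\cT_m^\alpha$ the matrix $a_\bt b_m^{-1}$ commutes with $G_\alpha$. So $a_\bt(b_m^{-1}R_\theta b_m)a_{-\bt}=R_\theta$, and $S_m$ is an average over elements of $\Omega_m^\alpha(\sigma/2)$.

\vskip0.3cm
For a Borel set $E\subset\fX$ we define its {\it capacity}
$$
\capa_m^\sigma E=\inf\Big\{\sum_\alpha\mu\big(\Omega_m^\alpha(\sigma)E_\alpha\big):\ \ E\subset\bigcup_\alpha E_\alpha,\ E_\alpha\text{ Borel}\Big\},\qquad\capa_m=\capa_m^{\sigma_0},
$$
and its local density
$$
P_lE(\Lambda)=\frac{\vol\{h\in B_l:\ h\Lambda\in E\}}{\vol B_l}.
$$
Capacity is monotone and subadditive, and $\mu(E)\le\capa^\sigma_mE\le1$.

\begin{stat}{First Main Lemma.}
There is a constant $c_0>0$ such that if $1\le l\le m$, $0<\sigma\le\sigma_0$ and $\capa_m^\sigma E<c_0\eta$, then
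$$
\capa_l\{P_lE>\eta\}\ll\eta^{-2}\sigma^{-d^2-4}e^{-2\zeta(m-l)}\capa_m^\sigma E .
$$
\end{stat}

Proof. If $E\subset\bigcup E_\alpha$ and $P_lE(\Lambda)>\eta$, then $P_lE_\alpha(\Lambda)>\eta/d^2$ for some $\alpha$. So we fix $\alpha$, drop the superscript $\alpha$, and put
$$
E^+=\Omega_m(\sigma)E_\alpha,\qquad E'=\{P_lE_\alpha>\eta/d^2\},\qquad r=\sigma/2 .
$$
It is enough to prove that $\mu(E^+)<c_0\eta$ implies
\begin{equation}\label{goal}
\mu(\Omega_lE')\ll\eta^{-2}\sigma^{-d^2-4}e^{-2\zeta(m-l)}\mu(E^+).
\end{equation}

Let $\Lambda\in E'$. Averaging over $g\in B_l(2\sigma_0)$, we find a lattice $\Lambda'=g\Lambda$ for which
$$
W=\{h\in B_l(r):\ h\Lambda'\in E_\alpha\}\quad\text{satisfies}\quad\vol W\gg\eta\vol B_l(r).
$$
Let $E''$ be the set of the lattices $\Lambda'$ obtained in this way. Then $\Omega_lE'\subset\Omega_l(3\sigma_0)E''$.

Put $U=\Omega_l(r)\cap\Omega_m(r)$. If $g\in G$ and $h_0\in W\cap Ug$, then $(W\cap Ug)h_0^{-1}\subset B_l(2r)\cap\Omega_m(2r)$. Hence
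$$
\vol U\cdot\vol W=\int_{UW}\vol(W\cap Ug)\,dg\le\vol(UW)\cdot\vol\big(B_l(2r)\cap\Omega_m(2r)\big),
$$
and (\ref{ratio}) gives
\begin{equation}\label{UW}
\vol(UW)\gg\eta\vol\Omega_l(r).
\end{equation}
The function $S_m1_{E^+}$ equals $1$ on $\Omega_m(r)E_\alpha$, and in particular on $UW\Lambda'$.

Let $Q$ be the operator of averaging over $\Omega_l(4r)$, and $F=QS_lS_m1_{E^+}$. For any $h,h'\in\Omega_l(r)$ we have $h'\Omega_l(4r)h\supset\Omega_l(2r)\supset UW$. Since $S_l$ averages over elements $h'\in\Omega_l(r)$, inequality (\ref{UW}) shows that $F(h\Lambda')\gg\eta$. So $F\ge2c_0\eta$ on $\Omega_l(r)E''$ for a suitable constant $c_0$. On the other hand, $F$ has mean $\mu(E^+)<c_0\eta$, and by (\ref{gap})
$$
\|F-\mu(E^+)\|_2^2\le\|S\pi(b_lb_m^{-1})S\|^2_{L^2_0}\ \mu(E^+)\ll\sigma^{-4}e^{-2\zeta(m-l)}\mu(E^+).
$$
Chebyshev's inequality now bounds $\mu(\Omega_l(r)E'')$. Applying (\ref{cover}) with $m=l$, we get (\ref{goal}). $\Box$

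\vskip0.3cm
Let $\cE_{l,m}$ be the set of lattices containing a point which is $4$-short at some $\bt$ with $l<\|\bt\|\le m$. If $\bt\in\cT_j^\alpha$, an element of $\Omega_j^\alpha$ takes a point which is $4$-short at $\bt$ to one which is $5$-short at $\bt$. So $\capa_j\cE_{j-1,j}\ll p(j)$ by Theorem B. Applying the First Main Lemma to each of these sets with $\eta/(m-l)$ in place of $\eta$, we get for $0<\eta\le1$
\begin{equation}\label{obst}
\capa_l\{P_l\cE_{l,m}>\eta\}\ll\eta^{-2}(m-l)^3\max_{l<j\le m}p(j).
\end{equation}
If the hypothesis of the lemma fails for some $j$, the right-hand side is $\gg1$ and (\ref{obst}) is trivial.

From now on $\delta\in(0,1/2)$ is a sufficiently small constant depending only on $d$ and $K$.

\begin{stat}{Lemma 5.}
There are constants $L_0\in\N$ and $c_1>0$ with the following property. Suppose that
$$
m-l\ge L_0,\qquad(m-l)^3\max_{l<j\le m}p(j)\le c_1 .
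$$
Then for every Borel set $D$ with $\capa_mD\le\delta$ there is a Borel set $D'$ with $\capa_lD'\le\delta/2$ such that for each $\Lambda\notin D'$ some $g\in B_l$ satisfies $g\Lambda\notin D\cup\cE_{l,m}$.
\end{stat}

Proof. Take $D'=\{P_lD>1/3\}\cup\{P_l\cE_{l,m}>1/3\}$. By the First Main Lemma and (\ref{obst}) we have $\capa_lD'\ll e^{-2\zeta L_0}\delta+c_1$. $\Box$

\section{A point with prescribed product of coordinates}

First we find a range where $w$ is almost constant. Call $M\in\N$ a {\it record} if $M^{d+2}w(e^M)$ is at least $1$ and not less than any previous term of the sequence (\ref{caseII}). There are infinitely many records. For a large record $M$ we have
\begin{equation}\label{record}
w(e^u)\asymp w(e^M)\quad\Big(\frac M{8d}\le u\le M\Big),\qquad V(j)\asymp w(e^M)\quad\Big(\frac M4\le j\le M\Big).
\end{equation}
Put
$$
\tau(\bt)=\frac1k\sum_{\rm blocks}\ \max_{i\in{\rm block}}(-t_i).
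$$
This function is convex and positively homogeneous, and $\|\bt\|/d\le\tau(\bt)\le\|\bt\|$ on $\cT$. We call $\bt\in\cT$ {\it regular} if $M/2\le\|\bt\|\le3M/4$ and
\begin{equation}\label{regular}
w\big(e^{\tau(\bt)-\sqrt M}\big)\le(1+M^{-1/4})\,w\big(e^{\tau(\bt)+\sqrt M}\big).
\end{equation}
By (\ref{record}) and monotonicity, the values $\tau\in[M/(2d),3M/4]$ violating (\ref{regular}) are covered by $O(M^{1/4})$ intervals of length $4\sqrt M$. As $\#\{\bt\in\cT:\tau(\bt)\le u\}=cu^{\varkappa+1}+O(u^\varkappa)$ for $u\ge1$, these values account for only $O(M^{\varkappa+3/4})$ points. Hence there are $\gg M^{\varkappa+1}$ regular points. So for each large record $M$ we can fix an integer $m\in[M/2,3M/4]$ and a root $\alpha$ such that the set $\cT^*$ of regular points of $\cT_m^\alpha$ satisfies
$$
\#\cT^*\asymp M^\varkappa .
$$

Let $\xi\in[1,2]$. For $\bt\in\cT^*$ put $v_\bt=\xi w(e^{\tau(\bt)})$. Then $v_\bt\asymp V(M)$ and $v_\bt\le V(m)$. For $0<\beta\le1/10$ we call a point $\x$ {\it $\beta$-marked} (with respect to $M$ and $\xi$) if
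\begin{equation}\label{marked}
a_\bt\x\in v_\bt^{1/d}\,[1-\beta,1+\beta]^d\quad\text{for some }\ \bt\in\cT^* .
\end{equation}
Such a point is $2$-short at $\bt$. If $\|a_\bt ha_{-\bt}-I\|\le\beta'$, then $h\x$ satisfies (\ref{marked}) with $\beta+2\beta'$ in place of $\beta$.

\begin{stat}{Second Main Lemma.}
For every $\beta\in(0,1/10]$ there is $p_0(\beta)>0$ with the following property. Let $M$ be a large record with $p=p(M)\le p_0(\beta)$, and let $\xi\in[1,2]$. Then there are integers
$$
M/4\le l<m_1\le M,\qquad m_1-l\asymp\log(1/p),
$$
such that to every Borel set $D$ with $\capa_{m_1}D\le\delta$ there corresponds a Borel set $D'$ with $\capa_lD'\le\delta/2$, and for each $\Lambda\notin D'$ there are $g\in B_l$ and a primitive point $\x\in g\Lambda$ for which

{\rm({\bf i})} $g\Lambda\notin D$;

{\rm({\bf ii})} $h\x$ is $\beta$-marked for all $h\in B_{m_1-1}$;

{\rm({\bf iii})} every point of $g\Lambda$ which is $2$-short at some $\bt$ with $l<\|\bt\|\le m_1$ belongs to $K\x$.
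\end{stat}

Proof. Throughout the proof $p$ is small enough in terms of $\beta$ and $\delta$. Fix positive integers $C_2,C_3,C_4$ with
$$
2\zeta C_2\ge3,\qquad2\zeta(C_3-1)\ge d^2(C_2+1)+1,\qquad2\zeta C_4\ge4(d^2+4)(C_2+C_3).
$$
Put $L=\lceil\log(1/p)\rceil$, $\eta=\sqrt\delta$ and
$$
l=m-C_4L,\qquad m_0=m-C_2L,\qquad m'=m+L,\qquad m_1=m+C_3L,\qquad\sigma=e^{-4(m_1-m_0)} .
$$
As $p\ge M^{-d-2}$, we have $L\ll\log M$, and so $M/4\le l<m_0<m<m'<m_1\le M$.

For $|s|\le\sigma_0$ let $u(s)\in G_\alpha$ be the unipotent matrix with the entry $se^{-m_0}$ in the position $\alpha$. Then $u(s)\in B_{m_0}$. Denote by $Af(\Lambda)$ the mean value of $f(u(s)\Lambda)$ over $|s|\le\sigma_0$.

\vskip0.3cm
\noindent1) {\it Marked points are frequent.} Let $\cH(\beta)$ be the set of lattices with a primitive $\beta$-marked point, and let $F(\Lambda)$ be the number of such points. The ratios of coordinates within a block are the same for all nonzero points of $K\x$, and they determine $\bt$ in (\ref{marked}). So two primitive marked points of $K\x$ differ by a unit with bounded conjugates, and $K\x$ contains $O(1)$ of them. Theorem B and Lemma 3 give
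$$
\int F\,d\mu\asymp\beta^dp,\qquad\int F^2\,d\mu\ll(1+p)\int F\,d\mu .
$$
By the Cauchy--Schwarz inequality $\mu(\cH(\beta))\gg\beta^dp$.

Put $f=S_m1_{\cH(\beta/8)}$, where the smoothing operator is taken with the parameter $\beta/100$. Then $0\le f\le1_{\cH(\beta/4)}$ and $\int f\,d\mu\gg_\beta p$. By (\ref{gap}),
$$
\|AS_m\|^2_{L_0^2}=\|S_mA^*AS_m\|_{L_0^2}\ll_\beta\iint_{|s|,|s'|\le\sigma_0}\big(1+|s-s'|e^{m-m_0}\big)^{-2\zeta}ds\,ds'\ll e^{-2\zeta C_2L}\le p^3 .
$$
So Chebyshev's inequality yields
\begin{equation}\label{hit}
\mu\{A1_{\cH(\beta/4)}<p^{4/3}\}\le\mu\{Af<p^{4/3}\}\ll_\beta p .
\end{equation}

\vskip0.3cm
\noindent2) {\it Pairs of short points are rare.} Put
$$
\cT'=\{\bt\in\cT:\ \alpha(\bt)>m_0,\ \|\bt\|\le m_1\}\supset\cT^*,
$$
so that $\#\cT'\ll LM^\varkappa$. Let $\cC(c)$ be the set of lattices containing both a primitive point $\x$ which is $c$-short at some element of $\cT^*$ and a point outside $K\x$ which is $c$-short at some element of $\cT'$. By Lemma 3 and (\ref{record}) we have $\mu(\cC(4))\ll Lp^2$. Hence
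\begin{equation}\label{coll}
\mu\{A1_{\cC(4)}>p^{5/3}\}\ll Lp^{1/3}.
\end{equation}
We claim that
\begin{equation}\label{Z}
Z=\{A1_{\cH(\beta/2)}<p^{4/3}\}\cup\{A1_{\cC(2)}>p^{5/3}\}\quad\text{satisfies}\quad\capa_m^\sigma Z\le p^{1/4}.
\end{equation}
Inspecting the three cases in the definition of $\chi_{ij}$, we see that $t_i-t_j\le m\chi_{ij}+m_1-m_0$ for $\bt\in\cT'$. Also $\|u(s)\|_{m,\alpha}\le e^{m-m_0}$. Let $h\in\Omega_m^\alpha(\sigma)$ and $\tilde h=u(s)hu(-s)$. Then by (\ref{weights})
$$
\|a_\bt\tilde h^{\pm1}a_{-\bt}-I\|\ll e^{m_1-m_0}e^{2(m-m_0)}\sigma\le p\qquad\text{for all }\ \bt\in\cT'.
$$
Since $u(s)h\Lambda=\tilde hu(s)\Lambda$, we obtain the implications
$$
u(s)h\Lambda\in\cH(\beta/4)\ \Longrightarrow\ u(s)\Lambda\in\cH(\beta/2),\qquad
u(s)\Lambda\in\cC(2)\ \Longrightarrow\ u(s)h\Lambda\in\cC(4).
$$
Thus $\Omega_m^\alpha(\sigma)Z$ is contained in the union of the sets on the left in (\ref{hit}) and (\ref{coll}). This proves (\ref{Z}).

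\vskip0.3cm
\noindent3) {\it The set $D'$.} Put $Y=\{P_{m'}D>\eta\}$. The First Main Lemma gives $\capa_{m'}Y\ll e^{-2\zeta(m_1-m')}$. By (\ref{nest}), (\ref{cover}) and the choice of $C_3$,
$$
\capa_{m_0}(B_{m_0}Y)\ll e^{d^2(m'-m_0)-2\zeta(m_1-m')}\le p .
$$
Now let
$$
E=Z\cup B_{m_0}Y\cup\cE_{l,m_1},\qquad D'=\{P_lE>\eta\}.
$$
By the choice of $C_4$ we have $\sigma^{-d^2-4}e^{-2\zeta(m-l)}\le1$. We apply the First Main Lemma to the first two parts of $E$ and (\ref{obst}) to the third, each with $\eta/3$ in place of $\eta$. This gives $\capa_lD'\ll\delta^{-1}(p^{1/4}+p+L^3p)$. So $\capa_lD'\le\delta/2$.

\vskip0.3cm
\noindent4) {\it The choice of $g$.} Let $\Lambda\notin D'$. Take independent uniformly distributed $g_1\in B_{l+1}$ and $h\in B_{m'+1}$. Both $g_1$ and $hg_1$ lie in $B_l$ and have densities $\ll1/\vol B_l$. So each of the events $g_1\Lambda\in E$ and $hg_1\Lambda\in E$ has probability $O(\eta)$. As $\delta$ is small, we can fix $g_1$ so that $\Lambda_1=g_1\Lambda\notin E$ and the event $h\Lambda_1\in E$ has probability at most $1/4$.

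Since $\Lambda_1\notin Z$, the set of $s$ with $u(s)\Lambda_1\in\cH(\beta/2)$ has relative measure at least $p^{4/3}$. Take $s$ uniformly distributed in this set and independent of $h$, and put
$$
\Lambda_2=u(s)h\Lambda_1=\tilde hu(s)\Lambda_1,\qquad\tilde h=u(s)hu(-s).
$$
For fixed $h$ with $h\Lambda_1\notin Z$, the probability that $\Lambda_2\in\cC(2)$ is at most $p^{5/3}/p^{4/3}\le1/4$. For fixed $s$ we have $u(s)\Lambda_1\notin Y$, while $\tilde h$ lies in $B_{m'}$ and has density $\ll1/\vol B_{m'}$. So the probability that $\Lambda_2\in D$ is $O(\eta)$, which is at most $1/4$. Consequently there are $s$ and $h$ with
$$
u(s)\Lambda_1\in\cH(\beta/2),\qquad h\Lambda_1\notin E,\qquad\Lambda_2\notin\cC(2)\cup D .
$$

Put $g=u(s)hg_1$. Then $g\in B_l$ by (\ref{nest}), and ({\bf i}) holds. Let $\x$ be the image under $\tilde h$ of a primitive $(\beta/2)$-marked point of $u(s)\Lambda_1$. Every element $h'$ of $B_{m'}$ or of $B_{m_1-1}$ satisfies $\|h'-I\|_{m,\alpha}\le p$. As $\beta/2+4p\le\beta$, we get ({\bf ii}).

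Finally, let $\y\in\Lambda_2$ be $2$-short at $\bt$, where $l<\|\bt\|\le m_1$. If $\alpha(\bt)\le m_0$, then $\|a_\bt u(-s)a_{-\bt}\|\le2$ and the point $u(-s)\y\in h\Lambda_1$ is $4$-short at $\bt$. This is impossible, because $h\Lambda_1\notin\cE_{l,m_1}$. So $\bt\in\cT'$, and then $\y\in K\x$ because $\Lambda_2\notin\cC(2)$. This proves ({\bf iii}). $\Box$

\section{A family of lattices}

Let $\beta_j\in(0,1/10]$ and $\xi_j\in[1,2]$ for $j\in\N$. Suppose that $M_1$ is large and that $M_1,M_2,\dots$ are records with
\begin{equation}\label{hyp}
M_{j+1}\ge8M_j,\qquad p(M_j)\le p_0(\beta_j),\qquad p(m)\le c_1(2L_0)^{-3}\ \text{ for all }\ m\ge M_1/4 .
\end{equation}
The set of all subsets $J\subset\N$ is equipped with the product topology.

\begin{stat}{Lemma 6.}
There are matrices $g_J\in G$, $J\subset\N$, and primitive points $\z_{j,J}\in\Lambda_0$, $j\in J$, such that

{\rm({\bf i})} $g_J$ depends continuously on $J$, and $\z_{j,J}$ depends only on $J\cap[1,j]$;

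{\rm({\bf ii})} $g_J\z_{j,J}$ is $\beta_j$-marked with respect to $M_j$ and $\xi_j$;

{\rm({\bf iii})} all but finitely many points $\x\in g_J\Lambda_0\setminus\bigcup_{j\in J}Kg_J\z_{j,J}$ satisfy $N(\x)>4^dw(|\x|/2)$.
\end{stat}

Proof. The Second Main Lemma attaches to $M_j$ an interval $(l,m_1]\subset(M_j/4,M_j]$, which we call the $j$-th special interval. We divide the gaps between special intervals into intervals with integer endpoints and lengths between $L_0$ and $2L_0$. Let $(l_{i-1},l_i]$, $i\in\N$, be all the intervals in increasing order. Lemma 5 applies to the non-special ones by (\ref{hyp}). Decreasing $p_0$ if necessary, we see from (\ref{record}) that it applies to the special ones too, since $p\log^3(1/p)\to0$ as $p\to0$.

Fix $\nu\in\N$. We put $D_\nu=\varnothing$ and define sets $D_{\nu-1},\dots,D_0$ with $\capa_{l_i}D_i\le\delta$. If the $i$-th interval is not special, $D_{i-1}$ is the set which Lemma 5 attaches to $D_i$. If it is special, $D_{i-1}$ is the union of this set and the one given by the Second Main Lemma. As $\mu(D_0)<1/2$, there is $g_0$ with $g_0\Lambda_0\notin D_0$ in a compact subset of $G$ which does not depend on $\nu$.

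Given $J$, we choose successively $g_i\in B_{l_{i-1}}$, $1\le i\le\nu$, with $g_i\cdots g_0\Lambda_0\notin D_i$. On the $j$-th special interval with $j\in J$ we use the Second Main Lemma, and write the point $\x$ from it as $g_i\cdots g_0\z^{(\nu)}_{j,J}$. On all other intervals we use Lemma 5. Each choice is made to depend only on the part of $J$ which has been read so far. Put $g_J^{(\nu)}=g_\nu\cdots g_0$.

By (\ref{nest}) we have $g_\nu\cdots g_{i+1}\in B_{l_i-1}$. This has three consequences. First, the matrices $g_J^{(\nu)}$ stay in a compact set and are equicontinuous as functions of $J$. Second, the points $g_J^{(\nu)}\z_{j,J}^{(\nu)}$ are $\beta_j$-marked; in particular, for fixed $j$ there are only finitely many possibilities for $\z^{(\nu)}_{j,J}$. Third, suppose that $\z\in\Lambda_0$ and that $g_J^{(\nu)}\z$ is $\frac32$-short at $\bt$ with $l_{i-1}<\|\bt\|\le l_i$, $i\le\nu$. Then $g_i\cdots g_0\z$ is $2$-short at $\bt$. So the $i$-th interval is the $j$-th special one for some $j\in J$, and $\z\in K\z_{j,J}^{(\nu)}$.

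Along a subsequence of $\nu$ the matrices $g_J^{(\nu)}$ converge uniformly in $J$ and all the points $\z^{(\nu)}_{j,J}$ stabilize. The limits satisfy ({\bf i}) and ({\bf ii}). Moreover, every point of $g_J\Lambda_0$ which is $1$-short at some $\bt$ with $\|\bt\|>l_0$ lies in one of the sets $Kg_J\z_{j,J}$. Now ({\bf iii}) follows from Lemma 4. $\Box$

\section{Final adjustment and proofs of Theorems 1 and 2}\label{end}

Let $a$ be a diagonal matrix with diagonal entries in $(1/2,2)$, and consider the lattice $\Lambda(a,J)=ag_J\Lambda_0$. For $j\in J$ put
$$
\x_j=ag_J\z_{j,J},\qquad H_j=\min_{\gamma\in\cO^\times}|\gamma\x_j|,\qquad\rho_j=\frac{N(\x_j)}{w(H_j)} .
$$
We describe the ratio $N(\x)/w(|\x|)$ at the nonzero points of $\Lambda(a,J)$.

\vskip0.3cm
\noindent1) Outside the sets $\cO\x_j$ the ratio exceeds $2^d$, with finitely many exceptions. This follows from Lemma 6 ({\bf iii}), because $N(a\x)\ge2^{-d}N(\x)$ and $|a\x|\ge|\x|/2$.

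\vskip0.3cm
\noindent2) On each set $\cO\x_j$ the ratio tends to infinity, because $N(\gamma\x_j)\ge N(\x_j)>0$ for $\gamma\ne0$.

\vskip0.3cm
\noindent3) For large $j$ the minimum of the ratio on $\cO\x_j$ is $\rho_j$. Indeed, let $\bt$ correspond to $g_J\z_{j,J}$ in (\ref{marked}). The geometric mean of the sup-norms of the blocks of $\x_j$ is $\asymp v_\bt^{1/d}e^{\tau(\bt)}$. By (\ref{unit}) so is $H_j$, and $|\gamma\x_j|\gg H_j$ for all nonzero $\gamma\in\cO$. In particular $\log H_j=\tau(\bt)+O(\log M_j)\to\infty$. Now (\ref{regular}) and monotonicity give
$$
w(H_j)=(1+o(1))\,w(e^{\tau(\bt)}),\qquad w(|\gamma\x_j|)\le(1+o(1))\,w(H_j),\qquad j\to\infty,
$$
uniformly in $a$, $J$ and $\gamma$. A nonzero non-unit multiplies $N$ by at least $4$, so the minimum is attained at a unit, as claimed. We also get
\begin{equation}\label{final}
\rho_j=(1+o(1))\,r_j\det a,\qquad\text{where}\quad r_j=\frac{N(g_J\z_{j,J})}{w(e^{\tau(\bt)})}\in\big[\xi_j(1-\beta_j)^d,\ \xi_j(1+\beta_j)^d\big].
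\end{equation}

\vskip0.3cm
We use the following obvious remark: if $\Lambda$ has exact order $\lambda^dw(X/\lambda)$, then $\lambda^{-1}\Lambda$ has exact order $w$. This change of $w$ preserves (\ref{caseII}) and the hypotheses of both theorems.

\vskip0.3cm
{\it Proof of Theorem 1.} Applying the remark with small $\lambda$, we can make $\limsup p(m)$ as small as we like. Then (\ref{hyp}) can be satisfied with $\beta_j=1/10$. Take $\xi_j=1$ and $J=\N$. The number $r=\liminf r_j$ lies in $[0.9^d,1.1^d]$. For $a=r^{-1/d}I$ we have $\liminf\rho_j=1$ by (\ref{final}). By 1)--3), the lattice $\Lambda(a,\N)$ has exact order $w$. $\Box$

\vskip0.3cm
{\it Proof of Theorem 2.} Now $p(m)\to0$, so (\ref{hyp}) can be satisfied with $\beta_j\to0$.

If $\xi_j=1$, then $\Lambda(I,\N)$ has exact order $w$ and the same covolume as $\Lambda_0$. The remark, with a suitable $\lambda$, gives ({\bf i}).

To prove ({\bf ii}) we take a sequence $\xi_j$ which is dense in $[1,2]$. By 1)--3) it is enough to find $a$ and an infinite set $J$ such that
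\begin{equation}\label{tune}
1<\rho_j<1+\varepsilon(H_j)
\end{equation}
for all $j\in J$. Note that $H_j$ and $N(\x_j)$ are continuous functions of $(a,J)$ on the set where $j\in J$.

We work in the set of pairs $(a,J)$ with $1/2<\det a<1$, and start from any such pair with $J=\varnothing$. Suppose that we have a pair $(a,J)$ with finite $J$ and a compact neighbourhood $\mathcal U$ of it, on which (\ref{tune}) holds for all indices from this finite set. Choose a large $j$ with $\xi_j\det a$ close to $1$, and add $j$ to $J$. The pair stays in the interior of $\mathcal U$, and by (\ref{final}) the number $\rho_j$ is as close to $1$ as we wish.

We now make two small changes of $a$. First we multiply $a$ by a scalar close to $1$ so that $H_j$ becomes a point of continuity of both monotone functions $w$ and $\varepsilon$. Next, let $(i_0,j_0)$ and $m$ be the root and the integer attached to the record $M_j$. On $K\x_j$ we have $|x_{i_0}|\ll e^{-m}|x_{j_0}|$. So multiplication of the $i_0$-th diagonal entry of $a$ by a number close to $1$ does not change $H_j$, and multiplies $\rho_j$ by this number. In this way we achieve (\ref{tune}) for $j$ without leaving the interior of $\mathcal U$.

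By continuity, (\ref{tune}) for $j$ holds on a compact neighbourhood $\mathcal U'\subset\mathcal U$ of the new pair. We may assume that $J\cap[1,j]$ is constant on $\mathcal U'$. Repeating this step we get a nested sequence of compact sets. At a common point of these sets $J$ consists exactly of the chosen indices, and (\ref{tune}) holds for all of them. $\Box$

\section{Proofs of Lemma 3 and Theorem 3}\label{last}

{\it Proof of Lemma 3.} Let $\mathbf e\in\Lambda_0$ be the first basis vector of $\cO^n$, and let $G_1=(\SL_{n-1}(\R)\ltimes\R^{n-1})^k$ be its stabilizer in $G$. For almost every $\x$ there is $g_\x\in G$ with $g_\x\mathbf e=\x$. The primitive points of $\Lambda_0$ form one orbit of $\SL_n(\cO)$. So by unfolding our integral equals $c'\int f(\x)\Phi(\x)\,d\x$, where $\Phi(\x)$ is the mean value over $h\in G_1/(G_1\cap\SL_n(\cO))$ of the number of points of $h\Lambda_0\setminus K\mathbf e$ in $Q_\x=g_\x^{-1}Q$. We show that $\Phi(\x)\ll\vol Q$.

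Write points of $\R^d$ as $(y,\y')$, where $y\in\R^k$ consists of the first coordinates of the blocks. For a lattice point with $\y'\ne\mathbf0$, averaging over the unipotent radical of $G_1$ makes $y$ uniformly distributed modulo $\cO$. Hence $\Phi(\x)$ is a constant times the mean value of
$$
\sum_{\y'\in\Lambda'\setminus\{\mathbf0\}}\vol_k\{y:\ (y,\y')\in Q_\x\}
$$
over $\Lambda'\in\SL_{n-1}(\R)^k/\SL_{n-1}(\cO)$. For $n\ge3$ this is $\ll\vol Q$ by Theorem B.

For $n=2$ we have $\Lambda'=\cO$, and $Q_\x$ is a product of $k$ parallelograms centred at the origin. For the $i$-th of them let $\ell_i$ be the length of the chord $y'_i=0$, and let $b_i$ be the maximum of $|y'_i|$. By convexity and symmetry all parallel chords have length at most $\ell_i$, and the area is at least $\ell_ib_i$. The number of nonzero $\gamma\in\cO$ with $|\gamma^{(i)}|\le b_i$ for all $i$ is zero if $\prod b_i<1$, and is $\ll\prod b_i$ otherwise, by (\ref{unit}). So the sum is $\ll\prod\ell_ib_i\le\vol Q$. $\Box$

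\vskip0.3cm
{\it Proof of Theorem 3.} In this proof $\bt$ runs over all vectors of $\R^d$ with zero sum, and $\lambda_1(\Lambda)$ is the sup-norm of a shortest nonzero point of $\Lambda$. Fix a metric on the space of unimodular lattices. By Mahler's criterion the invariant sets
$$
\mathcal K_j=\{\Lambda:\ \lambda_1(a_\bt\Lambda)\ge1/j\ \text{ for all }\bt\}
$$
are compact. By (\ref{conj}) each of them is a finite union of compact orbits. Choose a decreasing sequence $\delta_j>0$ such that the closed $\delta_j$-neighbourhoods of the orbits in $\mathcal K_{j+1}$ are compact and pairwise disjoint. By compactness there is an increasing sequence $R_j\to\infty$ such that
\begin{equation}\label{near}
\lambda_1(a_\bt\Lambda)\ge1/j\ \text{ for all }\ |\bt|\le R_j\quad\Longrightarrow\quad{\rm dist}(\Lambda,\mathcal K_j)<\delta_j .
\end{equation}
Put $w_0(X)=1/j$, where $j\ge1$ is the least index with $X\le e^{2R_{j+1}}$.

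Suppose that $w\ge w_0$, $w\to0$, and that $\lambda\Lambda$ has exact order $w$, where $\Lambda$ is unimodular and $\lambda>0$. Then $N$ does not vanish at a nonzero point of $\Lambda$, for otherwise it would vanish at all its multiples. Hence $N(\x)\ge cw_0(\lambda|\x|)$ for all nonzero $\x\in\Lambda$, with some $c>0$. If $j\ge\lambda$, $|\bt|\le2R_{j+1}$ and $0<|a_\bt\x|<1/j$, then $\lambda|\x|\le e^{2R_{j+1}}$, and so $c/j\le N(\x)<j^{-d}$. For large $j$ this is impossible.

Therefore, by (\ref{near}), for large $j$ and $R_j\le|\bt|\le R_{j+1}$ the lattice $a_\bt\Lambda$ is within $\delta_j$ of an orbit contained in $\mathcal K_j$. As $d\ge3$, this shell is connected, so the orbit is the same throughout the shell. Consecutive shells meet, so the orbit does not depend on $j$ either. Thus the orbit of $\Lambda$ is bounded, which means that $N$ is bounded away from zero on $\Lambda\setminus\{\mathbf0\}$. Since $w\to0$, the lattice $\lambda\Lambda$ cannot have exact order $w$. This is a contradiction. $\Box$

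\end{document}
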